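# The dual empirical likelihood ratio test under density ratio models with many samples of unequal sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies when the dual empirical likelihood ratio test under a density ratio model can be referred to the chi-square distribution. The existing theorem requires a fixed number of samples of proportional sizes. Here the number of samples, their sizes and the number of constraints may all vary, and the chi-square approximation is proved under an explicit condition on the sample sizes. For $m$ samples of size $N$, the homogeneity test is valid when $m=o(N^2)$, and a test on a fixed number of the populations is valid for every $m$. Over the class of bounded basis functions the condition is necessary as well as sufficient, provided the tested samples are of more than logarithmic size. In particular, pooling many small samples can destroy the level of the test. Counterexamples show that the logarithmic proviso is needed and that the criterion for bounded bases does not extend to all unbounded ones.

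## 1. Introduction

This paper concerns hypothesis tests based on many independent samples of unequal sizes. Such designs arise in long term monitoring, the application that led Cai, Chen and Zidek (2017) to the test studied here. Every year or region contributes a new population, and the samples that are cheap to add tend to be small. One would like to know how many of them can be pooled before the usual critical values fail.

The populations $F_0,\dots,F_m$ are connected by the density ratio model (DRM)
$$
dF_k(x)=\exp\{\alpha_k+\beta_k^\top \mathbf q(x)\}\,dF_0(x),
$$
where $\mathbf q$ is a given $d$-dimensional basis function and $F_0$ is unspecified. We write $\theta_k=(\alpha_k,\beta_k^\top)^\top$, with $\theta_0=0$.

Keziou and Leoni-Aubin (2008) found the chi-square limit of the dual empirical likelihood ratio (DELR) statistic for two samples. Cai, Chen and Zidek (2017, Theorem 1) extended it to smooth hypotheses with $q$ constraints, when $m$ is fixed and every sample proportion has a positive limit. Later work treats quantiles (Zhang, Zhu and Chen, 2020), estimating equations (Yuan, Li and Wu, 2021) and the bootstrap (Zhuang, Yang and Chen, 2025). Zhang and Chen (2023) study estimation when one sample is much larger than the others. As far as we know, all of this theory keeps $m$ fixed.

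More is known in parametric models. Portnoy (1988) obtained the chi-square approximation for simple hypotheses in exponential families of dimension $o(n^{2/3})$. He, Meng, Zeng and Xu (2021) found exact boundaries for tests on normal data, and Chardon, Pathak and Zhivotovskiy (2026) did so for logistic regression with a Gaussian design. Koehler (1986) treated large sparse tables, and Dette and Dörnemann (2020) treated many normal groups. The bias caused by many nuisance parameters goes back to Neyman and Scott (1948); see Sartori (2003) for its effect on profile likelihoods. These results do not cover the DRM, in which an unknown distribution couples all the samples.

We remove both design restrictions from the theorem of Cai, Chen and Zidek, and identify what must replace them. There are two sources of error: small samples among those being tested, and the bias that the remaining samples pass on through the estimate of $F_0$. We bound both and show that the bounds are attained. The number of parameters may grow almost as fast as the total sample size, and the likelihood need not have a maximizer.

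The rest of the paper is arranged as follows. Section 2 defines the test and the assumptions. Section 3 gives the limiting distributions. Section 4 shows that the conditions are sharp. Section 5 notes what remains open, and the proofs are in the Appendix.

## 2. Dual EL under the DRM

Let $x_{kj}$, $j=1,\dots,n_k$, be the sample from $F_k$. Put $n=\sum_kn_k$ and $Q(x)=(1,\mathbf q(x)^\top)^\top$. The dual empirical likelihood (DEL) is the concave function
$$
l_n(\theta)=\sum_{k,j}\Big[\theta_k^\top Q(x_{kj})-\log\sum_{l=0}^m\frac{n_l}{n}\exp\{\theta_l^\top Q(x_{kj})\}\Big].
$$

Fix $1\le r\le m$. We call samples $0,\dots,r$ *tested* and the others *auxiliary*. With $\zeta=(\beta_1^\top,\dots,\beta_r^\top)^\top$, the hypothesis is $H_0:g(\zeta)=0$, where $g$ has $q$ components and a Jacobian of full rank. The DELR statistic is
$$
R_n=2\{\sup l_n-\sup\nolimits_{H_0}l_n\}.
$$
We use suprema because they need not be attained when some samples are small.

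The hypothesis is *linear* if $g$ is affine. It is an *equality hypothesis* if it partitions the tested populations into blocks and asserts equality within each block. Equality hypotheses are linear. Neither notion depends on which tested population serves as the baseline.

We consider a sequence of designs along which $m$, $r$, $q$, the sample sizes, the populations and the linear hypothesis may all change. Two assumptions are made.

**(M)** There are a fixed distribution $F$, under which the components of $Q$ are linearly independent, and a fixed compact subset $\Theta$ of the interior of $\{b:\int e^{b^\top\mathbf q}dF<\infty\}$, such that $dF_k\propto e^{b_k^\top\mathbf q}dF$ with $b_k\in\Theta$ for all $k$.

**(S)** $\min_{k\le r}n_k/\log(r+1)\to\infty$.

We call $(F,\mathbf q,\Theta)$ the *model*, and say that it is *bounded* if $\mathbf q$ is bounded. For finitely many fixed populations, (M) is the moment assumption used by Cai, Chen and Zidek: $\mathbf q$ is nondegenerate and has a moment generating function near zero under each $F_k$. For fixed $r$, (S) says only that the tested samples grow.

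## 3. Limiting distributions of the DELR statistic

The design enters through three quantities:
$$
a_n=\sum_{k\le r}\frac1{n_k},\qquad n^\circ=\sum_{k\le r}n_k-\max_{k\le r}n_k,\qquad \epsilon_p=\Big(\frac1n\sum_{k>r}n_k^{1-p}\Big)^{1/p},\quad p\ge1 .
$$
Note that $\epsilon_1=(m-r)/n$, that $\epsilon_1\le\epsilon_p\le\epsilon_1^{1/p}$, and that $\epsilon_p\le1/\min_{k>r}n_k$. If $r=m$, then $\epsilon_p=0$.

**Theorem 1.** *Assume (M) and (S). There are constants $p\ge1$ and $N_0\ge1$, depending only on the model and both equal to $1$ if the model is bounded, with the following property. Suppose that every $n_k\ge N_0$, that $H_0$ is true, and that either*

*(a) $H_0$ is linear and $a_n+n^\circ\epsilon_p^2=o(\sqrt q)$, or*

*(b) $H_0$ is an equality hypothesis and $a_n+q\epsilon_p=o(\sqrt q)$.*

*Then*
$$
\sup_x|P(R_n\le x)-P(\chi^2_q\le x)|\to0 .
$$

The rate condition in (a) implies the one in (b), since $q\le rd$ and $r^2\le a_nn^\circ$.

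**Example 1 (Unbalanced samples).** Let $m$ be fixed and take $r=m$. The test of any linear hypothesis is valid as soon as $\min_kn_k\to\infty$, whatever the ratios of the sample sizes.

**Example 2 (Many samples of comparable size).** Suppose that all $n_k$ are of order $N\to\infty$. Condition (a) becomes $r/N=o(\sqrt q)$, which implies (S) and places no restriction on $m$. The test of $F_0=\dots=F_m$ is therefore valid for $m=o(N^2)$, that is, for $m=o(n^{2/3})$. This is Portnoy's parametric rate, although the baseline is unknown.

**Example 3 (Very small auxiliary samples).** Let $r$ be fixed, let the tested samples grow, and let every $n_k\ge N_0$. An equality hypothesis then needs only $m/n\to0$. In a bounded model the auxiliary samples may be single observations.

The next theorem covers nonlinear hypotheses and local alternatives. Let $\chi^2_q(\delta^2)$ denote the noncentral chi-square distribution.

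**Theorem 2.** *Assume (M), and take $p$ and $N_0$ from Theorem 1. Suppose that every $n_k\ge N_0$, that $r$ is fixed, that $n_0,\dots,n_r$ are of order $N\to\infty$, and that $N\epsilon_p^2\to0$. Let $g$ be continuously differentiable near $\zeta^\circ$, with $g(\zeta^\circ)=0$ and Jacobian $\nabla$ of rank $q$ at $\zeta^\circ$. Let the true value of $\zeta$ be $\zeta^\circ+N^{-1/2}\mathbf c_n$ with $\mathbf c_n$ bounded. Let $\Omega_n$ be $N$ times the $\zeta$-block of $\{-E\,\partial^2l_n/\partial\theta\,\partial\theta^\top\}^{-1}$ at the true parameter. Then*
$$
\sup_x|P(R_n\le x)-P\{\chi_q^2(\delta_n^2)\le x\}|\to0,\qquad \delta_n^2=(\nabla\mathbf c_n)^\top(\nabla\Omega_n\nabla^\top)^{-1}\nabla\mathbf c_n .
$$

Taking $r=m$ recovers the null and local limits in Theorems 1 and 2 of Cai, Chen and Zidek.

## 4. Limits of information pooling under the DRM

A single bounded model shows that the conditions of Theorem 1 are necessary for every sequence of designs. In the *three-point model*, $\mathbf q(x)=x$, and each population is the distribution of $X-1$, where $X$ is binomial with two trials and success probability $3/4$ or $1/4$. We say that the test *over-rejects* if $\limsup P(R_n>\chi^2_{q,1-\alpha})>\alpha$ for some fixed level $\alpha$.

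**Theorem 3.** *Consider any sequence of sample sizes satisfying (S).*

*(a) Let $1\le q\le r$. If $a_n+n^\circ\epsilon_1^2\ne o(\sqrt q)$, there are populations in the three-point model and true linear hypotheses with $q$ constraints for which the test over-rejects.*

*(b) If $a_n+r\epsilon_1\neq o(\sqrt r)$, the test of $F_0=\dots=F_r$ over-rejects when all populations equal the first distribution of the three-point model.*

Thus, under (S) and for $q\le r$, the chi-square approximation holds for all bounded models and all linear hypotheses with $q$ constraints **if and only if**
$$
\sum_{k\le r}\frac1{n_k}+n^\circ\Big(\frac{m-r}{n}\Big)^2=o(\sqrt q).
$$

For fixed $m$, Cai, Chen and Zidek (2017, Theorem 3) showed that auxiliary samples never lower the local power. The next example shows that many auxiliary samples can nevertheless change the level.

**Example 4 (Harmful pooling).** Let $r=1$ and $n_0=n_1=N^2$, and add at least $N$ auxiliary samples of size $N\to\infty$. Then $n^\circ\epsilon_1^2$ stays away from zero. By Theorem 3(a), the test of a specified value of $\beta_1$ can over-reject, although it is valid without the auxiliary samples. By Theorem 1(b), the test of $F_0=F_1$ remains valid.

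One might hope that the displayed criterion holds without (S), or for unbounded models. Both hopes are false.

**Theorem 4.** *(a) For every $A>0$ there are a bounded model and designs with $r=m$, $\min_kn_k\ge A\log(m+1)$ and $a_n=o(\sqrt q)$, for which the test of a true hypothesis $F_0=\dots=F_m$ rejects with probability tending to one.*

*(b) For every $p\ge1$ and $N\ge1$ there are an unbounded model and designs with $r=1$, $n_0=n_1\to\infty$, all $n_k\ge N$ and $n^\circ\epsilon_p^2\to0$, for which $R_n\to\infty$ in probability under a true linear hypothesis.*

So the exponent $p$ in Theorem 1 must depend on the model.

## 5. Concluding remarks

The DELR test does not need a fixed number of samples or proportional sample sizes. Under (S), its validity over bounded models is decided by two numbers, $a_n$ and $(m-r)/n$, together with $n^\circ$ and $q$. Equality hypotheses tolerate more pooling than general linear ones, because equal populations inherit the same bias from the estimated baseline.

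Several questions are not settled here. For a given unbounded model we have not found the smallest $p$ and $N_0$, and we do not claim that Theorem 1 is sharp for every design in such a model. Nonlinear hypotheses are treated only for a fixed number of tested samples of comparable size. The dimension $d$ is fixed throughout.

## Appendix: Proofs

We first introduce notation for A.1 and A.2, under the conditions of Theorem 1. Write $I=\{0,\dots,r\}$, $n_{\min}=\min_In_k$ and $\epsilon=\epsilon_p$. The letters $C,c$ denote positive constants, and "w.h.p." means with probability tending to one. In both cases of the theorem, $a_n=o(\sqrt q)$ and $\epsilon\to0$. Hence $(m+1)/n\le1/n_{\min}+\epsilon\to0$.

Write $dF_k=f_kdF$ with $f_k=\exp(\vartheta_k^\top Q)$; the vectors $\vartheta_k$ are bounded. Let $E_k$ be expectation under $F_k$, and let $f^*$ be the supremum of the tilted densities over $\Theta$. A neighbourhood of $\Theta$ lies in the convex hull of finitely many points where the Laplace transform is finite. Hence there is $c_0>0$ such that $W=e^{c_0|Q|}$ satisfies $\int W^{12}f^*dF<\infty$. Fix $R_0$ such that $\int_{|Q|\le R_0}QQ^\top dF$ is positive definite.

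For a set $J$ of samples, define
$$
\nu=\sum_kn_kF_k,\quad \pi_k=\frac{n_kf_k}{\sum_ln_lf_l},\quad \pi_J=\sum_{k\in J}\pi_k,\quad\chi_J=\sum_{k\in J}\frac{\pi_k^2}{n_k},\quad \psi=\sum_k\frac{\pi_k}{n_k}.
$$
Write $\chi$ for $\chi_J$ when $J$ contains all samples. Then
$$
\pi_k\,d\nu=n_k\,dF_k,\qquad e^{-C|Q|}\le n\pi_k/n_k\le e^{C|Q|},\qquad \chi_J\,d\nu\le\pi_Jf^*dF. \tag{1}
$$
Also $\chi\le\psi\le\min\{1,e^{C|Q|}(m+1)/n\}$. Dominated convergence gives
$$
\int W^{12}\chi\,d\nu\le C,\qquad \int W^{12}\psi^{1/2}\chi\,d\nu\le\int W^{12}\psi^{1/2}f^*dF\to0. \tag{2}
$$

An *array* is a family $y=(y_0,\dots,y_m)$ of vectors or scalars. Absolute values, products and inequalities of arrays are taken sample by sample. Put
$$
\langle y,y'\rangle=\sum_kn_ky_k^\top y_k',\quad\|y\|^2=\langle y,y\rangle,\quad\|y\|_1=\frac1n\sum_kn_k|y_k|,\quad\|y\|_\infty=\max_k|y_k| ,
$$
so that $\|y\|_1\le n^{-1/2}\|y\|\le\|y\|_\infty\le\|y\|$. Put $\bar y(x)=\sum_k\pi_k(x)y_k$, so that $|\bar y|^2\le\chi\|y\|^2$. An array is *centred* if $\sum n_ky_k=0$. A random array is *mild* if $\|y\|=O_p(1)$ and $\|y\|_\infty=o_p(1)$.

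Label the pooled data $x_1,\dots,x_n$. Let $k(i)$ be the sample containing $x_i$, and let $Q_i=Q(x_i)$. Define
$$
P_kh=n_k^{-1}\sum_i\pi_k(x_i)h(x_i).
$$
For nonrandom $h$ we have $EP_kh=E_kh$, and
$$
\sum_kn_k\operatorname{Var}P_kh\le\int h^2\chi\,d\nu,\qquad\sum_k\operatorname{Var}P_kh\le\int h^2\psi f^*dF .
$$
By (2), the array $(P_kh-E_kh)_k$ is mild whenever $|h|\le CW^6$. In particular, w.h.p. and for all $k$ at once,
$$
P_kW^6\le C,\qquad P_k\{QQ^\top1(|Q|\le R_0)\}\ge cI_{d+1}. \tag{3}
$$
We work on this event.

Let $T_k$ be the mean of $Q$ in sample $k$, and let $s_k=T_k-E_kQ$. With $\theta^*$ the true parameter,
$$
l(u):=l_n(\theta^*+u)-l_n(\theta^*)=\langle u,T\rangle-\sum_i\log\sum_k\pi_k(x_i)e^{u_k^\top Q_i}.
$$
Adding one vector to every $u_k$ does not change $l$, so we let $u_0$ vary as well. Gradients are taken with respect to $\langle\cdot,\cdot\rangle$. The gradient at zero is the centred array $v_k=T_k-P_kQ$, and $v-s$ is mild.

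Put $\Sigma_k=E_kQQ^\top$, whose eigenvalues lie in $[c,C]$, and define operators on arrays by
$$
(\Sigma y)_k=\Sigma_ky_k,\qquad (Ky)_k=E_k(QQ^\top\bar y),\qquad(\hat Ky)_k=P_k(QQ^\top\bar y).
$$
The information operator $U=\Sigma-K$ is self-adjoint and annihilates constant arrays. For centred $y$,
$$
C\|y\|^2\ge\langle y,Uy\rangle=\frac12\int\sum_{k,l}\pi_k\pi_l\{Q^\top(y_k-y_l)\}^2d\nu\ge\frac c{2n}\sum_{k,l}n_kn_l|y_k-y_l|^2=c\|y\|^2, \tag{4}
$$
as is seen by restricting the integral to $|Q|\le R_0$. Let $U^+$ be the pseudoinverse of $U$.

### A.1. Proof of Theorem 1

We approximate $R_n$ by a quadratic form, up to $o_p(\sqrt q)$. This is done by differentiating a maximized likelihood along a path of Lagrange multipliers. The two-sided comparison at the end is in the spirit of Murphy and van der Vaart (2000). We first give three lemmas.

Call an array *standard* if it has the form $w=Ms+w'$, where $M$ is a nonrandom operator of bounded norm and $\|w'\|=O_p(1)$.

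**Lemma 1.** *Let $w$ be standard.*

1. *If $w$ is supported on a nonrandom set $J$, then $\sum_i|\bar w(x_i)|^2/\pi_J(x_i)=O_p(1)$.*
2. *The arrays $Kw$ and $(P_k(W^3|\bar w|))_k$ are mild.*
3. *$\|(\hat K-K)w\|=o_p(1)$.*
4. *If $w=M(s1_I)+w'$, then $\|w1_I\|_\infty=o_p(1)$ and $\sum_In_k|w_k|^4=O_p(a_n)$.*

*Proof.* Write $s=\sum_is^{(i)}$, where $s^{(i)}$ is the contribution of $x_i$. These terms are independent with mean zero, and $\|s^{(i)}\|\le C|Q_i|n_{k(i)}^{-1/2}$. For nonrandom $y$ we have $E\langle y,Ms\rangle^2\le C\|y\|^2$. Conditionally on $x_i$, the same bound holds with an extra factor $|Q_i|^2$. Each coordinate of $\overline{y1_J}(x)$ is a linear functional of $y$ with norm $\chi_J(x)^{1/2}$. Therefore
$$
E|\overline{Ms}(x)|^2\le C\chi(x),\qquad E\{|\overline{(Ms)1_J}(x_i)|^2\mid x_i\}\le C|Q_i|^2\chi_J(x_i).
$$
Also $|\overline{w'1_J}|^2\le\chi_J\|w'\|^2$. Part 1 follows from (1).

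For part 2, use $|(Kw)_k|^2\le CE_k|\bar w|^2$. By (2),
$$
\sum_kn_kE_k|\bar w|^2=\int|\bar w|^2d\nu=O_p(1),\qquad\sum_kE_k|\bar w|^2=\int\psi|\bar w|^2d\nu=o_p(1).
$$
The second array is treated in the same way, using $\{P_k(W^3|\bar w|)\}^2\le CP_k|\bar w|^2$ and sums over the data in place of integrals.

For part 3, write $\hat K=\sum_iK_i$, where $K_i$ is the contribution of $x_i$. It has rank one and norm $|Q_i|^2\chi(x_i)$. The expected squared Hilbert–Schmidt norm of $\hat K-K$ is thus at most $\int|Q|^4\chi^2d\nu\to0$, which takes care of $w'$. Next,
$$
(\hat K-K)Ms=\sum_{i,j}(K_i-EK_i)Ms^{(j)} .
$$
Terms with $i\ne j$ that belong to different unordered pairs are orthogonal. Their sum has second moment at most $2\sum_{i\ne j}E\|K_iMs^{(j)}\|^2\le C\int|Q|^4\chi^2d\nu\to0$. The terms with $i=j$ have total expected norm at most
$$
C\sum_kn_k^{1/2}E_k(|Q|^3\chi)\le C\int|Q|^3\chi\psi^{1/2}d\nu\to0 .
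$$

In part 4, the claims for $w'$ follow from $|w_k'|\le n_k^{-1/2}\|w'\|$. Each coordinate $X$ of $n_k^{1/2}\{M(s1_I)\}_k$ is a linear combination of the centred $Q_i$. Its coefficients are $O(n_{\min}^{-1/2})$ and have a bounded sum of squares. Hence $Ee^{\lambda X}\le e^{C\lambda^2}$ for $|\lambda|\le cn_{\min}^{1/2}$. This bounds $EX^4$, and for each $x>0$ it gives $P(|X|>xn_{\min}^{1/2})\le2e^{-c_xn_{\min}}$. A union bound and (S) finish the proof. ∎

The null parameter set is $\theta^*+S$ for a subspace $S$ of codimension $q$. Arrays in $S^\perp$ are centred, are supported on $I$, and have zero first coordinates. Let $\Pi$ be the orthogonal projection onto $S^\perp$.

For use in A.2 we allow an offset. In case (a), let $u^\dagger$ be a nonrandom array supported on $I$ with $\|u^\dagger\|=O(1)$. In case (b), let $u^\dagger=0$. For $0\le t\le1$, define
$$
z=U^+v,\quad \xi=(\Pi U^+\Pi)^{-1}\Pi(z-u^\dagger),\quad z^t=z-tU^+\xi,\quad V_n=\langle\xi,U^+\xi\rangle ,
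$$
where the inverse is taken on $S^\perp$ and is bounded by (4). Then
$$
z^1\in u^\dagger+S,\qquad\langle\xi,z^t-u^\dagger\rangle=(1-t)V_n,\qquad\Sigma z^t=v-t\xi+Kz^t. \tag{5}
$$
The arrays $z$, $\xi$ and $U^+\xi$ are standard. Since $\Pi$ has rank $q$, we have $\|\xi\|=O_p(\sqrt q)$. By (5) and Lemma 1, $z-\Sigma^{-1}s$ is mild, so part 4 of that lemma applies to $\xi$.

The next lemma uses the usual martingale argument for quadratic forms; see Peng and Schick (2018).

**Lemma 2.** *If $u^\dagger=0$, then $V_n=|\sum_iX_i|^2$ for independent mean-zero vectors $X_i\in\mathbb R^q$ whose covariances sum to $I_q$. If $q$ is constant, $\sum_iX_i\to N(0,I_q)$ in distribution. If $q\to\infty$, $(V_n-q)/\sqrt{2q}\to N(0,1)$ in distribution.*

*Proof.* Let $\gamma\in S^\perp$ satisfy $\langle\gamma,U^+\gamma\rangle=1$, and put $w=U^+\gamma$. Then
$$
\langle\gamma,z\rangle=\sum_iQ_i^\top\{w_{k(i)}-\bar w(x_i)\}.
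$$
The mean of a term from sample $k$ is the first coordinate of $(Uw)_k=\gamma_k$, which is zero. The total variance is $\langle w,Uw\rangle=1$. Letting $\gamma$ run through a basis of $S^\perp$ that is orthonormal for $\langle\cdot,U^+\cdot\rangle$ gives the $X_i$.

Since $\Sigma w=\gamma+Kw$ and $|\bar w|^2\le C\chi$, we have, for $k=k(i)$,
$$
|X_i|^2\le C|Q_i|^2\{1(k\le r)/n_k+E_k\chi+\chi(x_i)\}.
$$
Hence $L:=\sum_iE|X_i|^4\le Ca_n+o(1)=o(q)$. For constant $q$ this is Lyapunov's condition.

Now let $q\to\infty$. We have $V_n=\sum_i|X_i|^2+2\sum_i\Delta_i$, with martingale differences $\Delta_i=X_i^\top\sum_{j<i}X_j$. The first sum is $q+O_p(\sqrt L)$. Let $D_j=\sum_{i>j}\operatorname{Cov}X_i\le I_q$. The conditional variances of the $\Delta_i$ sum to $\sum_{j,l}X_j^\top D_{\max(j,l)}X_l$. This sum has mean $q/2+O(L)$ and variance $O(L+q)$. Also $\sum_iE\Delta_i^4\le3L+L^2=o(q^2)$.

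A martingale is asymptotically standard normal if its conditional variances sum to $1+o_p(1)$ and the fourth moments of its differences sum to $o(1)$ (Hall and Heyde, 1980, Corollary 3.1). Applying this to $(2/q)^{1/2}\sum\Delta_i$ completes the proof. ∎

We now prepare to locate the maximizers. By Lemma 1 there is a mild array $\mu$ such that, for all $t\in[0,1]$, $\mu_k$ bounds
$$
|(Kz^t)_k|,\qquad P_k(W^3|\bar z^t|),\qquad |P_kQ^{\otimes j}-E_kQ^{\otimes j}|\quad(j=1,2,3).
$$
There is also an array $e$ with $\|e\|=o_p(1)$ that bounds $|(\hat K-K)z^t|$ for all $t$. Put
$$
\omega=|s|+|\xi|+\mu,\qquad\sigma=|s|^21_{I^c},\qquad\tau=\omega^21_I+\mu^2+e .
$$
Then
$$
|z^t|\le C\omega,\qquad\omega^2\le2(\sigma+\tau),\qquad\|\tau\|_\infty=o_p(1),\qquad\|\tau\|=o_p(q^{1/4}). \tag{6}
$$

*Choice of $p$.* Let $[h]_p=(n^{-1}\sum_i|h_i|^p)^{1/p}$. We claim that, for some $p_0$ and all $k$ and $h$,
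$$
P_k(W^4|h|)\le C[h]_{p_0}. \tag{7}
$$
In a bounded model this holds with $p_0=1$ by (1), and we take $p=1$. In general, let $p_0'$ be the conjugate exponent. By Hölder's inequality, the left side is at most
$$
[h]_{p_0}\big[P_k\{(n\pi_k/n_k)^{p_0'-1}W^{4p_0'}\}\big]^{1/p_0'} .
$$
For large $p_0$ the function in braces is at most $W^6$, and (7) follows from (3). In an unbounded model we take $p=2p_0$.

Let $\hat\epsilon=(n^{-1}\sum_kn_k\sigma_k^p)^{1/p}$. Since $E|s_k|^{2p}\le Cn_k^{-p}$, we have $\hat\epsilon=O_p(\epsilon)$. Jensen's inequality gives $\|\sigma\|_1\le\hat\epsilon$ and $[\bar\sigma]_p\le C\hat\epsilon$.

Define a positive operator on scalar arrays by $(\mathcal Lx)_k=P_k(W^3\bar x)$. It is self-adjoint with bounded row sums. Its norm is therefore at most a constant $C_1$ for each of $\|\cdot\|_1$, $\|\cdot\|$ and $\|\cdot\|_\infty$. By (7), $\|\mathcal L\sigma\|_\infty\le C\hat\epsilon$.

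*Choice of $N_0$.* For a small constant $\eta$ to be fixed below, let $B=\{k:\sigma_k>\eta^2\}$ and let $G\supset I$ be its complement. The total size $n_B$ of the samples in $B$ satisfies $n_B/n\le(\hat\epsilon/\eta^2)^p=o_p(1)$. We claim that w.h.p.
$$
\max_i\pi_B(x_i)\le1/2. \tag{8}
$$
In a bounded model this follows from (1), with $N_0=1$. Otherwise, use $\pi_B\le\bar\sigma/\eta^2$, and choose $N_0$ so that $E\sigma_k\le C/N_0\le\eta^2/4$. The $\sigma_k$ are independent, and $E(\sigma_k^2\mid x_i)\le C|Q_i|^4/n_k^2$. Thus
$$
E\sum_i\{\overline{\sigma-E\sigma}(x_i)\}^2\le C\int|Q|^4\sum_k\frac{\pi_k^2}{n_k^2}\,d\nu\le C\int|Q|^4\psi f^*dF\to0 ,
$$
which proves (8).

*Removing the samples in $B$.* Let $l_G$ be the supremum of $l$ over the coordinates in $B$. It is finite and concave. Let $\hat\pi_{ik}\propto\pi_k(x_i)e^{u_k^\top Q_i}$ be normalized to sum to one over $k$. Since $\log x\le x-1$,
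$$
l(u+w)\ge l(u)+\langle\nabla l(u),w\rangle-\sum_{i,k}\hat\pi_{ik}(e^{w_k^\top Q_i}-1-w_k^\top Q_i). \tag{9}
$$
Fix the coordinates in $G$, and take a maximizing sequence for those in $B$ along which the $\hat\pi_{ik}$ converge. By (9), the gradient in the $B$ coordinates tends to zero. In the limit, $\hat\pi_{iB}=\sum_{k\in B}\hat\pi_{ik}$ therefore satisfies $0\le\hat\pi_{iB}\le1$ and $\sum_i\hat\pi_{iB}=n_B$.

Inequality (9) passes to $l_G$. A concave function with such a lower bound at every point is continuously differentiable. Its gradient is
$$
T_k-P_k(\rho\,Qe^{u_k^\top Q}),\quad k\in G,\qquad\text{where}\quad\rho_i=\frac{1-\hat\pi_{iB}}{\sum_{l\in G}\pi_l(x_i)e^{u_l^\top Q_i}} . \tag{10}
$$
Put $\varrho_i=\hat\pi_{iB}+\bar\sigma(x_i)$. Whatever $u$ is, $[\varrho]_p\le C_\eta\hat\epsilon$.

**Lemma 3.** *For small enough $\eta$, depending only on the model, the following holds w.h.p. For every $t\in[0,1]$, the function $l_G(u)-t\langle\xi,u\rangle$ has a maximizer $u^t=z^t+y$ on $G$, with $\|y\|_\infty\le\eta$ and $\|u^t\|_\infty\le c_0/8$. At this point $\rho\le2W^{1/8}$, and with $h=\rho-1+Q^\top\bar z^t$,*
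$$
|y_k|\le C(\hat\epsilon+Y_k)\quad(k\in I),\qquad|h|\le CW(\varrho+\hat\epsilon+\bar Y). \tag{11}
$$
*Here $Y$ is an array that does not depend on $t$, with $\|Y\|_\infty=o_p(1)$ and $\|Y\|=o_p(q^{1/4})$.*

*Proof.* In this proof, constants without a subscript depend only on the model. Let $y$ be centred and supported on $G$, with $\|y\|_\infty\le\eta$. Put $u=(z^t+y)1_G$. W.h.p., $\|u\|_\infty\le C\eta\le c_0/8$.

By (8), the denominator $D$ in (10) is at least $W^{-1/8}/2$, so $\rho\le2W^{1/8}$. Expanding the exponentials and using $1/D=1-(D-1)+(D-1)^2/D$ gives
$$
|\rho-1+Q^\top\bar u|\le CW\big(\hat\pi_{\cdot B}+\pi_B+\overline{|u|^2}\big).
$$
On $B$ we have $1+|z_k^t|\le C_\eta\sigma_k$ w.h.p. With (6), this yields
$$
|h+Q^\top\bar y|\le C\eta W\,\overline{|y|}+C_\eta W(\varrho+\bar\tau). \tag{12}
$$
Multiplying the expansions of $\rho$ and $e^{u_k^\top Q}$, we obtain for $k\in G$
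$$
\big|\rho e^{u_k^\top Q}-1-Q^\top(z_k^t-\bar z^t)-Q^\top(y_k-\bar y)\big|\le CW^2\big(|u_k|^2+\eta\overline{|y|}\big)+C_\eta W^2(\varrho+\bar\tau).
$$
By (5), $v_k-t\xi_k$ differs from $P_k\{QQ^\top(z^t_k-\bar z^t)\}$ by at most $C(\mu_k\omega_k+e_k)$.

Define $(\hat Uy)_k=P_k\{QQ^\top(\pi_Gy_k-\bar y)\}$ for $k\in G$. By (7), this differs from $P_k\{QQ^\top(y_k-\bar y)\}$ by at most $C_\eta\hat\epsilon$. Substituting in (10), the gradient of the objective is $-\hat Uy+\mathcal R(y)$, where $\mathcal R(y)$ is centred, is continuous in $y$, and satisfies
$$
|\mathcal R(y)|\le C\eta(|y|+\mathcal L|y|)+C\sigma1_G+C_\eta(\hat\epsilon+\tau+\mathcal L\tau). \tag{13}
$$

We next invert $\hat U$. It is self-adjoint. The calculation in (4), with (3) and $n_B\le n/2$, gives $\langle y,\hat Uy\rangle\ge c\|y\|^2$ for centred $y$ on $G$. By (3) and (8), $P_k(\pi_GQQ^\top)\ge cI_{d+1}$. Hence
$$
|y_k|\le C|(\hat Uy)_k|+CP_k\big(|Q|^2\overline{|y|}\big).
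$$
Split the last term according to whether $|Q|$ exceeds a large constant. Above it, $|Q|^2/W^3$ is small. Below it, $\overline{|y|}\le C\|y\|_1$ by (1). This gives
$$
|y|\le C|\hat Uy|+\mathcal L|y|/(8C_1)+C\|y\|_1. \tag{14}
$$
Since $\|y\|_1\le n^{-1/2}\|y\|\le C\|\hat Uy\|_\infty$, the pseudoinverse $\hat U^+$ is bounded for $\|\cdot\|_\infty$. By self-adjointness it is also bounded for $\|\cdot\|_1$.

Now (13) gives $\|\hat U^+\mathcal R(y)\|_\infty\le C\eta^2+o_p(1)$, uniformly in $y$ and $t$. For small $\eta$, Brouwer's theorem provides a fixed point $y=\hat U^+\mathcal R(y)$. The gradient vanishes there, so by concavity it yields a maximizer.

At the fixed point, $\|y\|_1\le C\|\mathcal R(y)\|_1$. For small $\eta$, (13) then gives $\|y\|_1\le C_\eta(\hat\epsilon+\|\tau\|_1)$. Inserting this and (13) in (14), we find
$$
|y|\le\mathcal L|y|/(2C_1)+C_\eta(\sigma+\hat\epsilon+\tau+\mathcal L\tau+\|\tau\|_1).
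$$
Iterate this inequality and use $\|\mathcal L\sigma\|_\infty\le C\hat\epsilon$. The result is $|y|\le C_\eta(\sigma+\hat\epsilon+Y)$, where
$$
Y=\sum_{j\ge0}(\mathcal L/2C_1)^j(\tau+\mathcal L\tau+\|\tau\|_1).
$$
We have $\|Y\|\le C\|\tau\|$ and $\|Y\|_\infty\le C\|\tau\|_\infty$. Fixing $\eta$, we obtain (11) from this bound and (12). ∎

**Proposition 1.** $2\{\sup l-\sup_{u^\dagger+S}l\}=V_n+o_p(\sqrt q)$.

*Proof.* Let $\Psi(t)=\sup_u\{l_G(u)-t\langle\xi,u-u^\dagger\rangle\}$. This function is convex, with subgradient $-\langle\xi,u^t-u^\dagger\rangle$ at $t$. We will show that, uniformly in $t$,
$$
\langle\xi,u^t-u^\dagger\rangle=(1-t)V_n+o_p(\sqrt q),\qquad\text{and that}\qquad\sup\nolimits_{u^\dagger+S}l=\Psi(1)+o_p(\sqrt q). \tag{15}
$$
Since $\sup l=\Psi(0)$, integration over $t$ then proves the proposition.

*Step 1: a second order expansion.* Put $Z=Y+\mathcal LY+\mu$ and $\phi=\hat\epsilon+Z$. Then $\|\phi\|_\infty=o_p(1)$ and $\|Z\|=O_p(q^{1/4})$. By (7) and (11), $P_k(W|\rho-1|)\le C\phi_k$.

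Hold $\rho$ at its value at $u^t$, and for $k\in I$ define $\mathcal A_k(u)=P_k(\rho Qe^{u^\top Q})$ on $\mathbb R^{d+1}$. Its first three derivatives are bounded for $|u|\le c_0/8$. At zero, its value and first two derivatives are within $C\phi_k$ of $E_kQ$, $\Sigma_k$ and $E_kQ^{\otimes3}$. It is thus the gradient of a strictly convex function, and so is injective. Its inverse has bounded derivatives up to third order on a ball of fixed radius about $E_kQ$.

With $s^t=s-t\xi$, the stationarity equation is $\mathcal A_k(u_k^t)=E_kQ+s_k^t$. Taylor's theorem for the inverse gives
$$
u_k^t=u_k^\circ+\Sigma_k^{-1}s_k^t-\tfrac12\Sigma_k^{-1}E_k\{Q(Q^\top\Sigma_k^{-1}s_k^t)^2\}+O(\phi_k\omega_k+\omega_k^3), \tag{16}
$$
$$
u_k^\circ:=\mathcal A_k^{-1}(E_kQ)=\Sigma_k^{-1}\{E_kQ-P_k(\rho Q)\}+O(\phi_k^2). \tag{17}
$$

*Step 2: the cubic term.* For any nonrandom $J\subset I$, we claim that, uniformly in $t$,
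$$
\sum_{k\in J}n_kE_k\{(Q^\top\Sigma_k^{-1}\xi_k)(Q^\top\Sigma_k^{-1}s_k^t)^2\}=O_p(a_n+\sqrt{a_n})=o_p(\sqrt q). \tag{18}
$$
Write $\xi=M(s1_I)+\xi'$ with $\|\xi'\|=O_p(1)$. By the Cauchy–Schwarz inequality and Lemma 1(4), dropping $\xi'$ costs $O_p(\sqrt{a_n})$. What remains is a polynomial in $t$. Each coefficient is a sum of boundedly many expressions
$$
\mathcal C=\sum_k\gamma_k\prod_{j=1}^3L_k^{(j)},\qquad L_k^{(j)}=\sum_{l\in I}M^{(j)}_{kl}\varepsilon_l,\qquad\varepsilon_l=n_l^{1/2}s_l .
$$
Here $|\gamma_k|\le Cn_k^{-1/2}$, and the row vectors $M_{kl}^{(j)}$ form matrices of bounded Euclidean operator norm. In particular, their row and column sums of squares are bounded. The $\varepsilon_l$ are independent with mean zero, and their third moments are $O(n_l^{-1/2})$. Hence
$$
|E\mathcal C|\le C\sum_{k,l}|M^{(1)}_{kl}||M^{(2)}_{kl}|(n_k^{-1}+n_l^{-1})\le Ca_n .
$$

By the inequality of Efron and Stein (1981), $\operatorname{Var}\mathcal C\le\sum_lE(\mathcal C-\mathcal C_l)^2$, where $\mathcal C_l$ is the value at $\varepsilon_l=0$. The part of $\mathcal C-\mathcal C_l$ that is linear in $\varepsilon_l$ has coefficient $\nabla_l\mathcal C|_{\varepsilon_l=0}$, which is independent of $\varepsilon_l$.

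The rest of $\mathcal C-\mathcal C_l$, and the difference between this coefficient and $\nabla_l\mathcal C$, consist of sums over $k$ with at least two factors $M_{kl}$. All the $L^{(j)}_k$ have bounded moments. Each such sum therefore has squared $L^2$ norm at most
$$
C\Big(\sum_k|\gamma_k||M_{kl}^{(j)}||M_{kl}^{(j')}|\Big)^2\le C\sum_k\gamma_k^2|M^{(j)}_{kl}|^2 ,
$$
and these bounds sum over $l$ to $O(a_n)$. Finally, the operator norm bounds give $\sum_lE|\nabla_l\mathcal C|^2\le C\sum_k\gamma_k^2\le Ca_n$. This proves (18).

*Step 3: case (b).* Within a block, neither $E_k$ nor $P_k$ depends on $k$. Let $\tilde\xi_k$ be $s_k$ minus the $n_k$-weighted mean of $s$ over its block, for $k\in I$, and zero otherwise. Then $\tilde\xi\in S^\perp$ and $U^+\tilde\xi=\Sigma^{-1}\tilde\xi$. By the last identity in (5) at $t=0$, the array $z-\Sigma^{-1}\tilde\xi$ is constant on blocks. Hence $\xi=\tilde\xi$.

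It follows that $\langle\xi,u^\circ\rangle=0$ and $\langle\xi,\Sigma^{-1}s^t\rangle=(1-t)V_n$. At most $2q$ samples lie in blocks with more than one member, so $\sum_kn_k|\xi_k|\omega_k=O_p(q)$. The remainder in (16) contributes at most
$$
O_p(q\hat\epsilon)+C\|Z\|\|\tau\|+C\|\tau\|^2=o_p(\sqrt q).
$$
With (18), this proves the first part of (15). Also $u_k^1=\mathcal A_k^{-1}(E_kQ+s_k^1)$ is constant on blocks. Thus $u^1\in S$ and $\sup_Sl=\Psi(1)$.

*Step 4: case (a).* By (5), we must show that $\langle\xi,y\rangle=o_p(\sqrt q)$.

If some tested sample $k_0$ has $n_{k_0}>n^\circ$, let $J=I\setminus\{k_0\}$ and $y_*=y_{k_0}$. Otherwise let $J=I$ and $y_*=0$. Then $\sum_Jn_k\le2n^\circ$. By (11) and condition (a),
$$
\|y1_J\|+\sqrt{n^\circ}\,|y_*|=o_p(q^{1/4}),\qquad\|\phi1_J\|=O_p(q^{1/4}). \tag{19}
$$
The array $\xi$ is centred and standard, so $n_{k_0}\xi_{k_0}=-\sum_Jn_k\xi_k=O_p(\sqrt{n^\circ})$. The sample $k_0$, if present, therefore contributes $o_p(\sqrt q)$.

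For $k\in J$, the definition of $h$ gives
$$
E_kQ-P_k(\rho Q)=v_k-s_k+(\hat Kz^t)_k-P_k(hQ).
$$
Combining this with (5), (16) and (17),
$$
y_k=-\Sigma_k^{-1}P_k(hQ)-\tfrac12\Sigma_k^{-1}E_k\{Q(Q^\top\Sigma_k^{-1}s_k^t)^2\}+O(e_k+\phi_k^2+\phi_k\omega_k+\omega_k^3).
$$
The second term is covered by (18). The remainder contributes at most a constant times
$$
\|\xi\|\|e\|+\|\xi\|_\infty\|\phi1_J\|^2+\|\phi1_J\|\|\tau\|+\|\tau\|^2=o_p(\sqrt q).
$$

Let $w=\Sigma^{-1}\xi1_J$, a standard array. The first term contributes $-\sum_ih_iQ_i^\top\bar w(x_i)$. By (11), this is bounded by a constant times the sum over the data of $|\bar w|W^2(\bar Y+\varrho+\hat\epsilon)$. By Lemma 1(1) and the Cauchy–Schwarz inequality, the part involving $\bar Y$ is $O_p(\|Y\|)$.

In an unbounded model, the same argument and (7) bound the other part by
$$
O_p(1)\Big[\sum_Jn_kP_k\{W^4(\varrho+\hat\epsilon)^2\}\Big]^{1/2}=O_p(\sqrt{n^\circ}\,\hat\epsilon),
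$$
since $p=2p_0$. In a bounded model, expand $f_k=\exp(\vartheta_k^\top Q)$ in a power series to get
$$
\sup_x|\bar w(x)|\le\frac Cn\sum_{j\ge0}\frac{C^j}{j!}\Big|\sum_Jn_k\vartheta_k^{\otimes j}\otimes w_k\Big|=O_p(\sqrt{n^\circ}/n).
$$
The last step holds because each coordinate of the $j$th inner sum is a linear functional of $w$ with norm at most $C^{j+1}\sqrt{n^\circ}$. Since $\sum_i(\varrho_i+\hat\epsilon)\le Cn\hat\epsilon$, this part is again $O_p(\sqrt{n^\circ}\,\hat\epsilon)$. All these terms are $o_p(\sqrt q)$, which proves the first part of (15).

For the second part, $\sup_{u^\dagger+S}l\le\Psi(1)$ because $\xi\in S^\perp$. At $t=1$, put $w'=(y_*-y)1_I$. On $I$, the array $u^1+w'$ equals $z^1$ plus a constant, so it lies in $u^\dagger+S$. Apply (9) at $u^1$, where the gradient is $\xi$ and $\hat\pi_{ik}\le2W^{1/4}\pi_k$ for $k\in I$. This gives
$$
l_G(u^1+w')\ge\Psi(1)-C\|w'\|^2 ,
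$$
and $\|w'\|^2=o_p(\sqrt q)$ by (19). ∎

*Proof of Theorem 1.* Take $u^\dagger=0$. Every subsequence has a further subsequence on which $q$ is constant or tends to infinity. Along it, Lemma 2 and Proposition 1 show that $(R_n-q)/\sqrt{2q}$ has the same continuous limiting distribution as $(\chi_q^2-q)/\sqrt{2q}$. This proves the uniform convergence. ∎

### A.2. Proof of Theorem 2

Pass to a subsequence on which $\mathbf c_n\to\mathbf c$. Let $\zeta^*$ be the true value. Let $D_n(x)$ be the DELR statistic for the hypothesis $\zeta=\zeta^*+x/\sqrt N$. It is a finite convex function of $x\in\mathbb R^{rd}$.

Let $Z_n$ consist of the last $d$ coordinates of $\sqrt N(z_k-z_0)$, for $k=1,\dots,r$. The proof of Lemma 2 shows that $Z_n$ has covariance $\Omega_n$ and that $\Omega_n^{-1/2}Z_n\to N(0,I_{rd})$. By (4), the eigenvalues of $\Omega_n$ lie in $[c,C]$, so we may assume that $\Omega_n$ converges.

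For fixed $x$, Proposition 1 with the corresponding offset gives
$$
D_n(x)=(Z_n-x)^\top\Omega_n^{-1}(Z_n-x)+o_p(1).
$$
Pointwise convergence in probability of convex functions is uniform on compact sets (Pollard, 1991). Applied to $D_n(x)-D_n(0)+2Z_n^\top\Omega_n^{-1}x$, this makes the expansion locally uniform.

Now $R_n$ is the infimum of $D_n$ over $\{x:g(\zeta^*+x/\sqrt N)=0\}$. This set contains the bounded point $-\mathbf c_n$. By convexity, the infimum may be restricted to a large ball with probability arbitrarily close to one. By the implicit function theorem, the set converges locally to $\{x:\nabla(x+\mathbf c)=0\}$. Hence
$$
R_n=(Z_n+\mathbf c_n)^\top\nabla^\top(\nabla\Omega_n\nabla^\top)^{-1}\nabla(Z_n+\mathbf c_n)+o_p(1),
$$
and the theorem follows. ∎

### A.3. Proof of Theorem 3

We use the following fact here and in A.4. Up to a constant, $l_n(\theta)$ is the Poisson log likelihood with cell means $n_kw(x)\exp\{\theta_k^\top Q(x)\}$, maximized over weights $w$ on the observed values. Maximizing over the intercepts first shows that $R_n$ is the ordinary likelihood ratio statistic for the DRM on those values.

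On $\{-1,0,1\}$ the DRM has probabilities proportional to
$$
(\tfrac12\sqrt\gamma\,e^{-b_k},\ 1,\ \tfrac12\sqrt\gamma\,e^{b_k}),
$$
with a common $\gamma>0$ and $\beta_k=b_k-b_0$. The true values are $\gamma=1$ and $b_k=\pm\log3$. We call a population positive or negative accordingly. After changing the sign of the data from negative populations, every observation has mean $1/2$ and variance $3/8$. The bias exploited below is the excess of heterozygotes in small samples described by Levene (1949).

The member of this family with mean $y$ has second moment $M=M(y,\gamma)$ and parameter $b=b(y,\gamma)$ given by
$$
M^2-y^2=\gamma(1-M)^2,\qquad b=\tfrac12\log\frac{M+y}{M-y}.
$$
Thus $M(y,1)=(1+y^2)/2$. The derivative $\partial_\gamma M=(1-M)^2/\{2M+2\gamma(1-M)\}$ is continuous, and is positive for $|y|<1$.

Let $\bar x_k$ be the sample means and $y_k$ the fitted means, with $y_k=\pm1$ allowed for auxiliary samples. The likelihood equation for $\gamma$ is $\sum n_kM(y_k,\gamma)=\sum x_i^2$. Equivalently,
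$$
\sum_kn_k\{M(y_k,1)-M(y_k,\gamma)\}=\Lambda:=\Lambda_0+\tfrac12\sum_kn_k(y_k-\bar x_k)+\tfrac12\sum_kn_k(y_k-\tfrac12)^2, \tag{20}
$$
where $\Lambda_0=\sum_i(3/8+x_i/2-x_i^2)$. Each summand of $\Lambda_0$ has mean $0$ and variance $9/64$, and is uncorrelated with $x_i$. W.h.p. the tested samples include all three values, so the fitted $\gamma$ lies in $(0,\infty)$.

We pass to subsequences freely. We write $\epsilon=\epsilon_1$, and $\kappa$ for positive constants. By (S), $\max_I|\bar x_k-1/2|=o_p(1)$.

*Proof of (b).* Under $H_0$, the fitted mean is the pooled mean $\bar x_I$ for $k\in I$, and is $\bar x_k$ otherwise. Hence $\Lambda\ge3(m-r)/16-O_p(\sqrt n)$.

The left side of (20) decreases in $\gamma$, with slope at least $-Cn$ on $[1/2,2]$. If $\epsilon\to0$, its slope there is also at most $-\kappa n$ w.h.p. If $\epsilon$ stays away from zero, then $\Lambda>0$ w.h.p. In either case the null estimate satisfies
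$$
\tilde\gamma\le1-\kappa\epsilon+O_p(n^{-1/2}).
$$

We have $R_n\ge R(\tilde\gamma)$, where
$$
R(\gamma)=2\sum_{k\in I}n_k\int_{\bar x_I}^{\bar x_k}\frac{\bar x_k-y}{M(y,\gamma)-y^2}\,dy
$$
is the likelihood ratio statistic for known $\gamma$. Since $M$ increases in $\gamma$, with a derivative bounded above and below near $(1/2,1)$,
$$
R_n\ge R(1)\{1+\kappa\epsilon-O_p(n^{-1/2})\}.
$$
If $r$ is constant, then $a_n\to0$, so $\epsilon$ stays away from zero. As $R(1)\to\chi_r^2$, the test over-rejects.

If $r\to\infty$, then $R(1)$ is, up to $O_p(1)$, a sum of $r+1$ independent binomial deviances at the true success probability $3/4$. For $N$ trials with success probability $\varpi$, Taylor expansion shows that the deviance has mean
$$
1+\frac{1-\varpi(1-\varpi)}{6N\varpi(1-\varpi)}+o(1/N)
$$
(Williams, 1976), variance $2+o(1)$, and a bounded third moment. Here $N=2n_k$, so the mean is $1+\{13/36+o(1)\}/n_k$. Since $r/\sqrt n=o(\sqrt r)$, Lyapunov's theorem gives
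$$
R_n\ge r+\kappa(a_n+r\epsilon)+\sqrt{2r}\,\{\mathcal Z_n+o_p(1)\},
$$
with $\mathcal Z_n$ asymptotically standard normal. The test again over-rejects.

*Proof of (a).* Order the tested samples so that $n_0\ge\dots\ge n_r$. Let $I_0$ consist of the last $q+1$, and put $a^0=\sum_{I_0}1/n_k$. If $a^0+q\epsilon\ne o(\sqrt q)$, part (b) applied to $I_0$ gives the result. So assume $a^0+q\epsilon=o(\sqrt q)$. Since $(r+1)/n\le a^0/(q+1)$, we then have $q(m+1)/n=o(\sqrt q)$.

Let the tested populations be alternately positive and negative, and let the auxiliary ones be positive. The first $q-1$ constraints say that populations of the same sign in $I_0$ are equal. Merge the samples in each of these two blocks. Then $R_n=R'+R''$, where $R'$ is the statistic for the equalities and $R''$ is the statistic for one further constraint in the merged design.

If $q>1$, Proposition 1 and Lemma 2 apply to $R'$, with $I_0$ as the tested set. Thus $R'=V_n+o_p(\sqrt q)$, where $V_n$ is a quadratic form in the within-block differences of sample means. If $q=1$, then $R'=0$.

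From now on $k$ indexes the merged design, after the sign change. The last constraint is $\sum_kw_k(b_k-\log3)=0$. The weights $w_k\ge0$ are carried by the tested samples and satisfy $\sum w_k^2/n_k=1$. They have the same total on the positive and the negative samples, so this is a linear constraint on $\zeta$. Put $\Gamma=\sum w_k\le\sqrt n$. Along a subsequence, one of the following cases occurs.

* **Case A: $a_n\ge\kappa\sqrt q$.** Give equal weights to all tested samples, omitting sample $0$ if their number is odd. The common weight is $a'^{-1/2}$, where $a'$ is the sum of $1/n_k$ over these samples, and $a'=a_n-o(\sqrt q)$.
* **Case B: $n^\circ\epsilon^2\ge\kappa\sqrt q$.** The total sizes $n_\pm$ of the tested samples of each sign are at least $n^\circ/2$. Take $w_k\propto n_k/n_\pm$. Then $\Gamma\ge\sqrt{n^\circ}$.

In both cases $\max_kw_k/n_k=o(q^{-1/4})$.

Let $\Psi(t)$ be the supremum of the log likelihood minus $t\sum w_k(b_k-\log3)$. Then $R''\ge2\{\Psi(0)-\Psi(t)\}$, and
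$$
-\Psi'(t)=\sum_kw_k\{b(y_k,\gamma_t)-\log3\},\qquad y_k=\bar x_k-tw_k/n_k,
$$
where $\gamma_t$ solves (20). The estimates below are uniform for $0\le t\le Aq^{1/4}$, for any fixed $A$.

Since $(m+1)/n\to0$, both $\Lambda/n$ and $n^{-1}\sum n_k(y_k-1/2)^2$ are $o_p(1)$. At $(y,\gamma)=(1/2,1)$ we have $\partial b/\partial M=-32/9$. Linearizing (20) therefore gives, uniformly over the tested samples,
$$
b(y_k,\gamma_t)-b(y_k,1)=\{32/9+o_p(1)\}\Lambda/n .
$$
Also $b(y,1)=\log\{(1+y)/(1-y)\}\ge\log3+\frac83(y-\frac12)+(y-\frac12)^2$ near $y=1/2$. Hence
$$
-\Psi'(t)\ge Z_n-\varsigma_n^2t+\sum_kw_k(y_k-\tfrac12)^2+\frac\Gamma n\sum_kn_k(y_k-\tfrac12)^2-o_p(q^{1/4}), \tag{21}
$$
where
$$
Z_n=\frac83\sum_kw_k(\bar x_k-\tfrac12)+\frac{32\,\Gamma}{9n}\Lambda_0,\qquad\varsigma_n^2=\frac83+\frac{16\,\Gamma^2}{9n}.
$$
A direct calculation gives $\operatorname{Var}Z_n=\varsigma_n^2$. By Lindeberg's theorem, $Z_n/\varsigma_n\to N(0,1)$.

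In Case A, Chebyshev's inequality gives $\sum(\bar x_k-1/2)^2=\{3/8+o_p(1)\}a'$ over the weighted samples, while $\sum(tw_k/n_k)^2=o(a')$. The first sum in (21) is thus at least $\kappa\sqrt{a'}$ w.h.p. In Case B, $m-r\to\infty$, and the auxiliary samples alone make the second sum term at least $\kappa\Gamma\epsilon$ w.h.p. In both cases the two terms total at least $\kappa q^{1/4}$. Integrating (21) and optimizing over $t$ gives
$$
R''\ge(Z_n/\varsigma_n+\kappa q^{1/4})_+^2-o_p(\sqrt q).
$$

If $q\to\infty$, this adds at least $\kappa\sqrt q$ to $R'$ w.h.p., and the test over-rejects.

Suppose that $q$ is constant. Then $Z_n$ is uncorrelated with the within-block differences and is jointly asymptotically normal with them. So $R_n$ is asymptotically bounded below by $\chi^2_{q-1}+(Z+\kappa)_+^2$, with $Z$ an independent standard normal variable. For $0<\lambda<1/2$,
$$
Ee^{\lambda(Z+\kappa)_+^2}\ge\tfrac12e^{\lambda\kappa^2/(1-2\lambda)}Ee^{\lambda Z^2},
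$$
and the right side exceeds $Ee^{\lambda Z^2}$ for $\lambda$ near $1/2$. The lower bound is therefore not stochastically dominated by $\chi^2_q$, and the test over-rejects at some level. ∎

### A.4. Proof of Theorem 4

*Proof of (a).* Let every population be uniform on $(0,1)$ with probability $\varpi$, and equal to zero otherwise. Take $\mathbf q(x)=(1(x>0),x,x^2)^\top$, so that $q=3m$. Let $\lfloor m^{1/4}\rfloor$ of the nonbaseline samples have size $N=\lceil A\log(m+1)\rceil$, and let the others have size $\lceil e^{m^2}\rceil$. Then $a_n=o(\sqrt q)$.

For small $\varpi$, a small sample has exactly one nonzero value with probability at least $cm^{-1/8}$. So w.h.p. some small sample $k$ has exactly one, say $x^*$. Choose $\theta_k$ so that
$$
\theta_k^\top Q(x)=1(x>0)\{\log(n/N)-t(x-x^*)^2\},
$$
and set all other $\theta_l=0$. Letting $t\to\infty$ gives $\sup l_n\ge\log(n/N)-\log2$. Since $\sup_{H_0}l_n=0$, we have $R_n\ge m^2$ for large $m$, and the test rejects.

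*Proof of (b).* Fix $0<\delta<1/(3p)$. Take $\mathbf q(x)=x$ on the support $\{0,L_1,L_2,\dots\}$, where $L_1=1$ and $L_{j+1}=e^{L_j}$. Let $F_0$ and $F_1$ have masses proportional to $e^{-x}$ and $e^{-\delta x}$, with means $\mu_0<\mu_1$. We test $\beta_1=1-\delta$.

In the $j$th design put $L=L_j$ and, up to rounding, $n_0=n_1=e^{3\delta L}$. Sample $2$ is drawn from $F_0$ and has size $e^{4L}$. There are $e^{7L/2}$ further samples of size $N$ from $F_1$. Then $n^\circ\epsilon_p^2\le n_1\epsilon_1^{2/p}\to0$.

W.h.p. no observation exceeds $L$, and sample $2$ contains every support point up to $L$. The null maximum likelihood fit $\tilde F_k$ then exists, with infinite tilts allowed for the small samples. It reproduces the pooled count at each point and the mean of each auxiliary sample. Let $\tilde\mu_k$ denote the fitted means.

Suppose that $R_n\le A$ with probability bounded away from zero, for some constant $A$, and work on that event. By Hoeffding's lemma, retilting $\tilde F_k$ alone increases the log likelihood by at least $2n_k(\bar x_k-\tilde\mu_k)^2/L^2$. Therefore
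$$
\tilde\mu_k=\mu_k+o_p(e^{-\delta L}),\qquad k=0,1. \tag{22}
$$

The pooled count at $L$ is $\{1+o_p(1)\}\mathcal N$, where $\mathcal N\asymp e^{(7/2-\delta)L}$ is the count from the small samples. A small sample containing $L$ exactly $i\ge1$ times has mean at least $iL/N$. All other observed values are at most $\log L$, so its fitted count at $L$ is at least $i-N(\log L)/L$. The small samples that do not contain $L$ thus have total fitted count $o_p(\mathcal N)$ there.

A positive fraction of the small samples consist of $N$ copies of one fixed support point larger than $\mu_1$. These are fitted identically, so their fitted mass at $L$ is $o_p(e^{-\delta L})$. Under tilting, the mass of the largest point increases with the mean. By (22), it follows that $\tilde F_k(\{L\})=o_p(e^{-\delta L})$ for $k=0,1$.

Sample $2$ holds all but a fraction $O(e^{-L/2})$ of the data. The count equations therefore give $\tilde F_2(\{x\})/F_0(\{x\})=1+O_p(Le^{-L/2})$, uniformly over support points $x<L$. Let $M(b)$ be the mean of the distribution proportional to $e^{bx}$ on those points. Under the null constraint there is a single $b$ such that
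$$
\tilde\mu_0=M(b-1)+o_p(Le^{-\delta L}),\qquad\tilde\mu_1=M(b-\delta)+o_p(Le^{-\delta L}).
$$
On the other hand, for some $c>0$,
$$
\mu_0=M(-1)+O(Le^{-L}),\qquad\mu_1=M(-\delta)+\{c+o(1)\}Le^{-\delta L}.
$$
The function $M$ is increasing, and its derivative is bounded above and below near $-1$ and $-\delta$. So (22) with $k=0$ gives $b=o_p(Le^{-\delta L})$. Then $\mu_1-\tilde\mu_1=\{c+o_p(1)\}Le^{-\delta L}$, which contradicts (22) with $k=1$. Hence $R_n\to\infty$ in probability. ∎
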